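\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Heteroclinic orbits and a uniform formula for the lobe area of the perturbed Suris map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lomel\'\i\ and Meiss found the lobe area of a perturbed Suris map to first order in the perturbation $\epsilon$, at a fixed value of the Suris parameter $\delta$. We prove that their formula, evaluated at the multiplier of the \emph{perturbed} saddle, gives the area within an absolute constant factor for all $0\le\delta<1$ and all $\epsilon>0$. Its relative error is $O(\epsilon/\delta)$, however small the area is. When $\delta$ and $\epsilon$ both tend to zero, in any manner, the factor is given by an entire function that joins Melnikov's value to Lazutkin's constant. In this limit the original formula holds if and only if $\epsilon=o(\delta^{3/2})$.

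\medskip\noindent{\bf AMS classification scheme numbers:} 37E40, 37C29, 37J46, 34M40

\medskip\noindent{\bf Keywords:} Suris map, Lobe area, Exponentially small splitting, Twist maps
\end{abstract}

\section{Introduction}\label{sec:intro}

A potential $V$ of period one defines a standard map of the cylinder,
\begin{equation}\label{map}
(\theta,r)\mapsto(\theta+r+V'(\theta),\;r+V'(\theta))\;,
\end{equation}
with generating function $\frac12(\theta'-\theta)^2+V(\theta)$. We take
\begin{equation}\label{pot}
V(\theta)=-\frac2\pi\int_0^\theta\arctan\left(\frac{\delta\sin2\pi t}{1+\delta\cos2\pi t}\right)dt+\epsilon\cos^2\pi\theta\;,
\end{equation}
where $0\le\delta<1$ and $\epsilon\ge0$ are not both zero. For $\epsilon=0$ this is the integrable map of Suris \cite{Sur89}, and for $\delta=0$ it is Chirikov's map. The points $z_a=(-\frac12,0)$ and $z_b=(\frac12,0)$ are saddles with multipliers $\nu^{\pm1}$, where
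\begin{equation}\label{hdef}
\nu=e^{-h}\;,\qquad 4\sinh^2\frac h2=\frac{4\delta}{1-\delta}+K\;,\qquad K=2\pi^2\epsilon\;.
\end{equation}
We write $\nu_0=e^{-h_0}=(1-\sqrt\delta)/(1+\sqrt\delta)$ for the value at $\epsilon=0$.

Transport across the broken separatrix is measured by the area $A$ of a turnstile lobe \cite{MMP}. Lomel\'\i\ and Meiss \cite{LM} proved that, for fixed $0<\delta<1$,
\begin{equation}\label{LM}
A=\epsilon\,\Gamma(\nu_0)+O(\epsilon^2)\;,\qquad
\Gamma(\nu)=\vartheta_4^4(0,\nu)=\prod_{n\ge1}\left(\frac{1-\nu^n}{1+\nu^n}\right)^4 .
\end{equation}
By Jacobi's transformation,
\begin{equation}\label{jacobi}
\Gamma(e^{-h})=\frac{16\pi^2}{h^2}\,e^{-\pi^2/h}\left(1+O(e^{-2\pi^2/h})\right)\;,\qquad h\to0\;.
\end{equation}
The remainder in \Eq{LM} may therefore swamp the main term when $\delta$ is small. They pointed this out and left the joint limit open. Later papers on the Suris map treat first order splitting \cite{LMR} and the rigidity of its integrability \cite{FT}.

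Much is known about the limit $h\to0$ for related maps. Lazutkin's formula for Chirikov's map \cite{Laz} was proved by Gelfreich \cite{Gel}. For the perturbed McMillan map, Delshams and Ram\'\i rez-Ros \cite{DR} justified Melnikov's prediction when $\epsilon$ is a high power of $h$. Mart\'\i n, Sauzin and Seara \cite{MSS} found the asymptotics without that restriction. Generalized standard maps are treated by Baldom\'a and Mart\'\i n \cite{BM}, and recently by Baldom\'a, Gil-Rams and Mart\'\i n \cite{BGM}. These results concern small $h$. In general their leading coefficient is a Stokes constant, whose nonvanishing is a separate question.

Our goal is a formula for $A$ that holds on the whole parameter range. Along with $h$ we use
\[
\lambda=\frac{4\delta}{4\delta+K(1-\delta)}\;,\qquad \kappa=1-\lambda\;.
\]
Thus $\lambda$ is the share of the Suris term in \Eq{hdef}. The range $0\le\delta<1$, $\epsilon>0$ corresponds to $0\le\lambda<1$, $0<h<\infty$. An orbit is called \emph{monotone} if $\theta$ increases along it.

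\begin{teo}[Main Theorem]\label{thm:main}
For all $0\le\delta<1$ and $\epsilon>0$, the map \Eq{map}, \Eq{pot} has exactly two monotone heteroclinic orbits from $z_a$ to $z_b$. Both are transversal, and they bound a lobe of area
\begin{equation}\label{main}
A=\epsilon\,\Gamma(\nu)\,Q(\lambda,h)\;,
\end{equation}
where $Q$ has the following properties.
\begin{description}
\item[a)] $Q$ extends to a continuous positive function on $[0,1]\times[0,\infty]$, equal to $1$ when $\lambda=1$ or $h=\infty$. There is an absolute constant $C$ such that
\[
C^{-1}\le Q\le C\;,\qquad \delta\,|Q-1|\le C\epsilon\;.
\]
\item[b)] There is an entire function $\Psi$, given by \Eq{Psi}, such that
\[
Q(\lambda,h)=\Psi(\lambda)+O((1-\lambda)h)
\]
as $h\to0$, uniformly for $0\le\lambda\le1$.
\item[c)] $\Psi(1)=1$, and $\Psi(\lambda)\ge1+\frac16(1-\lambda)$ for $0\le\lambda\le1$.
\end{description}
\end{teo}

In particular,
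\[
A=8(1-\lambda)\Psi(\lambda)\,e^{-\pi^2/h}\,(1+O(h))
\]
as $(\delta,\epsilon)\to0$, with no relation imposed on the two parameters.

At a fixed $\lambda$, an asymptotic formula with some Stokes constant is the kind of statement found in \cite{Gel,MSS,BGM}, and the complex matching that we use goes back to Lazutkin. We do not rely on those papers, and we have not checked whether \Eq{pot} meets the hypotheses of \cite{BGM}. What we add is the comparison a) for all parameters, a relative error that is uniform in $\lambda$, and the lower bound c).

In \S\ref{sec:action} we construct a nonlinear substitute for the Melnikov potential and show that $A$ never vanishes. In \S\ref{sec:suris} we find the limits of $Q$ as $h\to0$ and $h\to\infty$, and prove the theorem. The range of validity of \Eq{LM} is determined in \S\ref{sec:compare}.

\section{A complex potential for the splitting}\label{sec:action}

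In this section $\delta$ and $K>0$ are fixed, and constants may depend on them. With $x=2\pi\theta+\pi$ the saddles are at $0$ and $2\pi$, and orbits obey
\begin{equation}\label{rec}
x_{n+1}+x_{n-1}=\Phi(x_n)\;,\qquad \Phi(x)=2x+F(x)\;,
\end{equation}
where
\[
F(x)=K\sin x+2i\left[\log(1-\delta e^{ix})-\log(1-\delta e^{-ix})\right].
\]
The recurrence has the symmetry $x_n\mapsto2\pi-x_{-n}$.

The function $\Phi$ is holomorphic on $|\re x|<2\pi$, apart from the two cuts $\re x=0$, $|\im x|\ge\log(1/\delta)$. Its real part is $\pm2\pi$ on the lines $\re x=\pm\pi$ and on the two sides of the cuts. It is zero on the rest of the imaginary axis. Moreover
\[
\Phi'(x)=K\cos x+\frac{2(1-\delta^2)}{1-2\delta\cos x+\delta^2}\;.
\]
Hence $\Phi$ is strictly concave on $[0,\pi]$, and
\begin{equation}\label{pick}
\im\Phi'<0\quad\mbox{on}\quad{\cal D}=\{0<\re x<\pi,\ \im x>0\}\;.
\end{equation}
The unstable manifold inherits this property.

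\begin{lem}\label{lem:g}
For some $c>0$ there is an odd, real, holomorphic map $g$ from $\{|\re x|<\pi+c\}$ to $\{|\re x|<\pi\}$ such that, with $f=\Phi-g$,
\begin{description}
\item[a)] $f(g(x))=x$, the iterates $g^n$ tend to $0$, and near $0$ the local unstable manifold is $x_{-1}=g(x_0)$;
\item[b)] $g$ preserves the open first quadrant, and $g(x)=O(1+|x|)$ for $|\re x|\le\pi$;
\item[c)] $\im f'<0$ on $\cal D$. Hence $f$ is injective on $\cal D$ and strictly concave on $[0,\pi]$.
\end{description}
\end{lem}

\begin{proof}
Consider the part of the cut strip $|\re x|<\pi$ where $|\re\Phi|<2\pi$. We have $\Phi\to\infty$ at the tips of the cuts and at infinity. Together with the boundary values above, this shows that $\Phi$ maps this set properly to the strip $|\re y|<2\pi$.

The set contains no critical point. Off the axes this follows from \Eq{pick} and symmetry. On the imaginary axis $\Phi'>0$. On the real axis it follows from concavity and $\Phi(\pi)=2\pi$. So there is a univalent branch $\Phi^{-1}$ on $|\re y|<2\pi$ that fixes $0$. It is odd and real, and therefore preserves quadrants. By \Eq{pick}, $\re\Phi(x)\ge\Phi(\re x)$ on $\cal D$, which gives
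\begin{equation}\label{major}
|\re\Phi^{-1}(y)|\le\Phi^{-1}(|\re y|)\;.
\end{equation}

Put $w_n=\max\{\pi+c+2cn,\pi/2\}$ for $n\le0$. Since $F>0$ on $(0,\pi)$, for small $c$ and $n\le-1$ the sum $w_{n+1}+w_{n-1}$ is less than $2\pi$ and at most $\Phi(w_n)$. Fix $x_0=x$ with $|\re x|<\pi+c$, start from $x_n=0$ for $n\le-1$, and iterate
\[
x_n\mapsto\Phi^{-1}(x_{n+1}+x_{n-1})\;,\qquad n\le-1\;.
\]
By \Eq{major} all iterates satisfy $|\re x_n|\le w_n$, so they form normal families in $x$. For small $x$ the iteration is a contraction in the supremum norm, because $\Phi'(0)>2$. Its limit is then the backward orbit on the local unstable manifold. By Vitali's theorem it converges on the whole strip.

Let $g(x)$ be the limit of $x_{-1}$. Analytic continuation gives $x_{-n}=g^n(x)$ and $f(g(x))=x$. The iteration preserves the closed first quadrant, so $g$ preserves the open one. Since $g'(0)=\nu<1$, the Schwarz--Pick lemma for strips gives both $g^n\to0$ and the linear bound.

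Finally let $x\in\cal D$. The derivatives $\xi_n=dx_n/dx$ satisfy $\xi_{n+1}+\xi_{n-1}=\Phi'(x_n)\xi_n$ and tend to zero as $n\to-\infty$. Multiply by $\bar\xi_n$, take imaginary parts and sum:
\[
-\im g'(x)=\im(\xi_0\bar\xi_{-1})=\sum_{n\le-1}|\xi_n|^2\im\Phi'(x_n)\le0\;.
\]
Thus $\im f'<0$. Injectivity follows because $\cal D$ is convex. Letting $\im x\to0$ gives $f''\le0$ on $[0,\pi]$, and $f$ is analytic and not linear.
\end{proof}

By a), $g$ is increasing and $g(x)<x$ on $(0,\pi]$. Let $q=g(\pi)$, so that $f(q)=\pi$ and $f(\pi)=2\pi-q$. By concavity, $p+f(p)=2\pi$ has a unique solution $p\in[0,\pi]$, and $q<p<\pi$. Since $f(p)<f(\pi)$, we have $f'>0$ on $[0,p]$. The symmetry of \Eq{rec} now gives two monotone heteroclinic orbits,
\begin{equation}\label{orbits}
(\ldots,g(q),q,\pi,2\pi-q,\ldots)\;,\qquad(\ldots,g(p),p,2\pi-p,\ldots)\;.
\end{equation}

Define $U(x)=\int_0^xF$ and $J(x)=\int_0^x(f(y)-y)\,dy$. Differentiation shows that
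\begin{equation}\label{Jid}
J(x)=J(g(x))+\tfrac12(x-g(x))^2+U(x)\;.
\end{equation}
Hence
\[
W(a,b)=J(b)+J(a)+\tfrac12(2\pi-a-b)^2
\]
is the action of the sequence $(\ldots,g(b),b,2\pi-a,2\pi-g(a),\ldots)$. It is stationary in $b$ when $a=2\pi-f(b)$. With this value of $a$ we set $L(b)=W(a,b)$, so that
\begin{equation}\label{dL}
dL=(f(a)+b-2\pi)\,da\;.
\end{equation}
In the $(x_0,x_1)$ plane the unstable manifold is $x_1=f(x_0)$ and the stable manifold is $f(2\pi-x_1)+x_0=2\pi$. So the critical points of $L$ in $[q,p]$ are heteroclinic points, and the nondegenerate ones are transversal. Both $q$ and $p$ are critical.

\begin{lem}\label{lem:sign}
$\im L\le0$ on the open set
\[
{\cal E}=\{b\in{\cal D}:\ \re b<\re a<\pi,\ \im a<0\}\;.
\]
Moreover, $L$ is not constant on $[q,p]$.
\end{lem}

\begin{proof}
Write $b=u+iv$ and $a=u'-iv'$, and let $b_1=u+iv'$. Since $\partial_bW(a,b)=0$ and $\partial_b^2W=f'$,
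\[
W(a,b_1)-L(b)=-(v'-v)^2\int_0^1(1-s)f'(b+s(b_1-b))\,ds\;.
\]
The right side has nonnegative imaginary part, and $a+b_1$ is real. Therefore
\begin{equation}\label{key}
\im L(b)\le\im J(u+iv')-\im J(u'+iv')\;.
\end{equation}

The singularity of $F$ is logarithmic, so $J$ is continuous on $\bar{\cal D}$. There $J(x)=-K\cos x+O(1+|x|^2)$. Also $f(b)=K\sin b+O(v)$ for large $v$, so $e^v=O(1+|a|)$. It follows that
\begin{equation}\label{growth}
L(b)=-K\cos a+O(1+|a|^2)\;,
\end{equation}
and here $\im(-K\cos a)=-K\sin u'\sinh v'\le0$.

For $\gamma>0$ consider the harmonic function $\im L-\gamma\re e^{i(a-\pi/2)/2}$. The subtracted term is at least $\gamma e^{v'/2}/\sqrt2$. We claim that the upper limit of this function is at most $0$ along any sequence that leaves every compact subset of $\cal E$. If $v'\to\infty$, this follows from \Eq{growth}. Otherwise we may assume that $a$ and $b$ converge, and their limits fall under one of three cases.
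\begin{itemize}
\item If $v'=0$ or $u=u'$, use \Eq{key}. This includes the cases $v=0$ and $u=\pi$.
\item If $u=0$, the limit is not the tip of a cut, since $f(b)$ stays bounded. So $\re f(b)$ tends to $0$ or $2\pi$. It is at least $\pi$, hence $u'=0=u$, which is the first case.
\item If $u'=\pi$, $v'>0$ and $b\in\cal D$, then $f(b)=\bar a$. By injectivity $b=g(\bar a)$, and \Eq{Jid} gives $L=J(a)+J(\bar a)-U(\bar a)$. This is real, because $U$ is real on $\re x=\pi$.
\end{itemize}
The maximum principle and the limit $\gamma\to0$ prove the first assertion.

For the second, continue $L$ analytically from $q$ along the curve $b=g(\pi+iv')$, $v'\ge0$. By \Eq{growth} it is unbounded there.
\end{proof}

\begin{teo}\label{thm:orbits}
The orbits \Eq{orbits} are transversal, and they are the only monotone heteroclinic orbits from $0$ to $2\pi$. They bound a lobe whose area in the $(\theta,r)$ plane is
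\begin{equation}\label{area}
A=\frac{L(q)-L(p)}{4\pi^2}=\frac1{4\pi^2}\int_p^\pi(f(a)+b-2\pi)\,da>0\;.
\end{equation}
\end{teo}

\begin{proof}
Near $b_0\in[q,p]$ we have $L(b)-L(b_0)\sim c_0(b-b_0)^k$, with $c_0$ real and nonzero. Since $f'(b_0)>0$, the set $\cal E$ contains a short ray from $b_0$ in each direction $\omega$ of an interval. This interval is $(0,\pi)$ if $q<b_0<p$, it is $(0,\frac\pi2)$ if $b_0=q$, and it is $(\frac\pi2,\pi)$ if $b_0=p$. By Lemma~\ref{lem:sign}, $c_0\sin k\omega\le0$ on the interval.

Hence $k=1$ and $c_0<0$ at interior points, and $k\le2$ at the endpoints. So the two manifolds cross transversally at the endpoints and do not meet in between. The enclosed area is the difference of the actions \cite{MMP}, which gives \Eq{area}.

Any monotone heteroclinic orbit satisfies $x_{n+1}=f(x_n)$ as long as $x_n\le\pi$. This follows by induction from $n=-\infty$, because $f$ takes each value in $[0,\pi]$ only once on $[0,\pi]$. After a shift, and possibly the symmetry, we have $x_0\le\pi\le x_1$ and $x_0+x_1\le2\pi$. Then $x_0$ is a critical point of $L$ in $[q,p]$, so it is $q$ or $p$.
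\end{proof}

\section{The Suris Map}\label{sec:suris}

In terms of $(\lambda,h)$ the parameters are
\[
K=4\kappa\sinh^2\frac h2\;,\qquad\frac\delta{1-\delta}=\lambda\sinh^2\frac h2\;.
\]
Let $F_*$ be the force with the same $h$ and with $\lambda=1$, that is, with $K=0$ and $\delta=\delta_*=\tanh^2(h/2)$. Its saddle connection \cite{LM} is
\[
X(t)=4\arctan e^{ht}\;,\qquad X(t+1)-2X(t)+X(t-1)=F_*(X(t))\;.
\]

Local unstable manifolds depend analytically on parameters, and the equations defining $q$ and $p$ are nondegenerate, also when $\epsilon=0<\delta$. So $A$ is real analytic on $[0,1]\times(0,\infty)$, and it vanishes at $\lambda=1$. Define $Q$ by \Eq{main}. Then Theorem~\ref{thm:orbits} and \Eq{LM} give
\begin{equation}\label{middle}
Q\mbox{ is analytic and positive on }[0,1]\times(0,\infty)\;,\qquad Q(1,h)=1\;.
\end{equation}
It remains to study $h\to0$ and $h\to\infty$.

\subsection{Exponentially small behavior}\label{sec:small}

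Here $\lambda$ is complex and ranges over a fixed disc $|\lambda|\le\lambda_0$, with $\lambda_0\ge2$. We take $\rho$ large and then $h$ small. Implied constants do not depend on $\lambda$ or $h$. In Lemma~\ref{lem:match} they do not depend on $\rho$ either.

Put $Y=\pi/(2h)$. The singularities of $X$ are at $iY+2iY\mathbb Z$, and we work on
\[
\Omega=\{t:\ \re t<\dist(\im t,Y+2Y\mathbb Z)-\rho\}
\]
with the weights $r(t)=\min\{Y,\dist(t,iY+2iY\mathbb Z)\}$ and $w(t)=|e^{ht}|$.

Near the singularity set $t=iY+z$. Then $e^{iX/2}=-\tanh(hz/2)$. If $x=X+v$ and $\phi=ze^{iv/2}$, the limit of \Eq{rec} as $h\to0$ is the inner equation
\begin{equation}\label{inner}
\phi(z+1)\phi(z-1)=(\phi(z)^2-\lambda)\,e^{-\kappa/\phi(z)^2}\;.
\end{equation}
We consider it on $\Omega_0=\{\re z<|\im z|-\rho\}$. A subscript $0$ on a function marks its analogue for \Eq{inner}.

\begin{lem}\label{lem:match}
Equation \Eq{rec} has a solution $x_n=x^u(t+n)$, $x^u=X+v$, on $\Omega$, and \Eq{inner} has a solution $\phi^u=ze^{iv_0/2}$ on $\Omega_0$. Both are holomorphic, also in $\lambda$. They satisfy $v(t+2iY)=-v(t)$, $v=O(w^2r^{-2})$, $v_0=O(z^{-2})$, and
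\begin{equation}\label{match}
v(iY+z)-v_0(z)=O(h/|z|)\qquad(z\in\Omega_0,\ |z|\le Y/2)\;.
\end{equation}
\end{lem}

\begin{proof}
The function $\xi=X'=2h/\cosh ht$ solves the equation linearized at $X$ with force $F_*$. By variation of constants it suffices to solve
\begin{equation}\label{fix}
v(t)=\xi(t)\sum_{j\ge1}\frac1{\xi(t-j)\xi(t-j+1)}\sum_{k\ge j}(\xi R)(t-k)\;,
\end{equation}
where $R=F(X+v)-F_*(X)-F_*'(X)v$.

On $\Omega$ we have $|\xi|\asymp w/r$ and $e^{|\im X|}=O((hr)^{-2})$. Also $X=O(w)$ for $w\le\frac12$. Since $F'(0)=F_*'(0)$,
\[
F(x)-F_*(x)=\sum_{k\ge2}\frac4k(\delta^k-\delta_*^k)(\sin kx-k\sin x)\;.
\]
At $x=X+v$ with $|v|\le w^2$, this function and its derivative are $O(w^2r^{-4})$, and $F_*''=O(r^{-2})$. So on the ball $|v|\le Mw^2r^{-2}$, with $\rho$ large in terms of $M$,
\[
R=O\big((1+M^2\rho^{-2})w^2r^{-4}\big)\;,\qquad\partial_vR=O\big((1+M)r^{-4}\big)\;.
\]

The shape of $\Omega$ gives $r(t-n)\ge c\min\{r(t)+n,Y\}$ for $n\ge0$. Hence
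\[
\sum_{n\ge0}(w^jr^{-k})(t-n)=O(w^jr^{1-k})\qquad(j\ge1,\ k\ge2)\;.
\]
Using this twice, we see that the linear operator in \Eq{fix} is bounded from the weight $w^2r^{-4}$ to the weight $w^2r^{-2}$. For large $M$, and then large $\rho$, \Eq{fix} is therefore a contraction of the ball. Antiperiodicity follows from uniqueness.

The same argument produces $v_0$. In it $w=1$, $r=|z|$, $\xi_0=-2i/z$, and the force is $2i[\kappa\phi^{-2}-\log(1-\lambda\phi^{-2})]$.

Let $m$ be the supremum of $|z|\,|v(iY+z)-v_0(z)|$ over the set in \Eq{match}. On that set
\[
\xi/\xi_0=1+O(h^2z^2)\;,\qquad R-R_0=O(h^2|z|^{-2}+m|z|^{-5})\;.
\]
We compare the two double sums in \Eq{fix}. The terms with $|z-j|>Y/2$ contribute $O(h)$ to each. For the other $j$, the parts of the inner sums with $|z-k|>Y/2$ are $O(h^4)$. The two inner sums therefore differ by $O(h^2|z-j|^{-2}+m|z-j|^{-5})$. There are $O(1/h)$ such $j$, so the double sums differ by $O(h+m|z|^{-2})$. Thus $m=O(h+m\rho^{-2})$, and $m=O(h)$.
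\end{proof}

The stable solutions are $x^s(t)=2\pi-x^u(-t)$ and $\phi^s(z)=-\phi^u(-z)$. For $|\im t|<Y$ and $t=iY+z$ we have $x^s-X=v(iY-z)$, so \Eq{match} applies to them as well.

\begin{lem}\label{lem:area}
There is a holomorphic function $B(\lambda)$ such that $A$ extends holomorphically in $\lambda$, with
\begin{equation}\label{AB}
A=\frac2{\pi^2}\,e^{-\pi^2/h}\,\big(B(\lambda)+O(h)\big)\;,
\end{equation}
and such that, as $z\to-i\infty$ along the imaginary axis,
\begin{equation}\label{stokes}
\phi^u(z)-\phi^s(z)=\left(\frac{\pi i}3B(\lambda)+O(1/z)\right)z^3e^{-2\pi iz}\;.
\end{equation}
\end{lem}

\begin{proof}
\emph{A first order equation.} Fix $\rho_1\gg\rho$ and let $Y_1=Y-\rho_1$. Consider the region $|\re t|\le\frac14(Y-|\im t|)$, $|\im t|\le Y-\rho_1/2$. There $|X'|\asymp1/r$, and $x^u-X$ and $x^s-X$ are $O(r^{-2})$. So the equation
\[
x^s(\tilde t)=x^u(t)\;,\qquad\tilde t=t+d(t)\;,
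\]
has a unique solution with $|d|\le1$. It is holomorphic, and $d=O(1/r)$. On the strip $|\re t|\le3$, $|\im t|\le Y_1$, Cauchy's estimate gives $T(t)=d(t+1)-d(t)=O(r^{-2})$.

Both $x^u$ and $x^s$ solve \Eq{rec}, so
\[
G(t):=x^u(t+1)-x^s(\tilde t+1)=x^s(\tilde t-1)-x^u(t-1)\;.
\]
Let $[t_1,t_2]$ denote the divided difference of $x^s$. The two expressions for $G$ give
\begin{align*}
G(t+1)&=[\tilde t,\tilde t+T(t)]\;T(t)\;,\\
G(t-1)&=[\tilde t-T(t-1),\tilde t\,]\;T(t-1)\;.
\end{align*}
Put $E(t)=G(t)[\tilde t,\tilde t+T(t)]$. Then $E(t-1)=G(t)[\tilde t-T(t-1),\tilde t\,]$, and so
\[
E(t)=e^{\beta(t)}E(t-1)\;,\qquad
\beta=\log\frac{[\tilde t,\tilde t+T(t)]}{[\tilde t-T(t-1),\tilde t\,]}\;.
\]
Here $E=\xi^2T(1+O(1/r))=O(r^{-4})$. Also $\beta=O(r^{-3})$, because $(x^s)''/(x^s)'=O(1/r)$.

The same construction applies to \Eq{inner} in the lower half plane. By \Eq{match} and Cauchy's estimate, for $t=iY+z$ in the strip with $|z|\le Y/4$,
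\begin{equation}\label{close}
\begin{split}
&d-d_0=O(h)\;,\qquad T-T_0=O(h/z)\;,\\
&\beta-\beta_0=O(h/z^2)\;,\qquad E-E_0=O(h)\;.
\end{split}
\end{equation}

\emph{A periodic function.} For $-1<\re t<0$ let
\begin{equation}\label{cot}
u(t)=\frac1{2i}\int_{-iY_1}^{iY_1}\beta(\sigma)\left[\cot\pi(\sigma-t)+i\operatorname{sgn}\im\sigma\right]d\sigma\;.
\end{equation}
By the Plemelj formula, $u$ continues to $|\re t|\le2$, $|\im t|\le Y_1-1$, and there $u(t)-u(t-1)=\beta(t)$. Indenting the contour away from the poles shows that $u$ is bounded. For $|\im t|\le1$ the kernel decays like $e^{-2\pi|\sigma|}$, and hence $u=O(h^3)$.

Define $u_0(z)$ in the same way, integrating $\beta_0$ from $-i\infty$ to $-i\rho_1$ with the kernel $\cot\pi(\sigma-z)+i$. Then $u_0=O(z^{-2})$. By \Eq{close}, $u(iY+z)-u_0(z)=O(h)$ on $\im z=-\rho_1-1$.

The functions $\Pi=Ee^{-u}$ and $\Pi_0=E_0e^{-u_0}$ are holomorphic, bounded and of period one. The second tends to zero at $-i\infty$, so we can define $B(\lambda)$ by
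\begin{equation}\label{Bdef}
\Pi_0(z)=-4\pi iB\,e^{-2\pi iz}+O(e^{-4\pi|\im z|})\;.
\end{equation}
Write $\Pi=\sum c_ke^{2\pi ikt}$ and compute the coefficients on $\im t=\pm(Y_1-1)$. This gives
\[
c_{-1}=e^{-2\pi Y}(-4\pi iB+O(h))\;,\qquad c_1=O(e^{-2\pi Y})\;.
\]
The terms with $|k|\ge2$ add up to $O(e^{-4\pi Y})$ for $|\im t|\le1$.

\emph{The area.} By Rouch\'e's theorem the equations
\[
x^u(t_q)=\pi\;,\qquad x^u(t_p)+x^u(t_p+1)=2\pi
\]
have simple roots $t_q=O(h)$ and $t_p=-\frac12+O(h)$. At these points $\tilde t_q=-t_q$ and $\tilde t_p=-t_p-1$. So $G$ vanishes at both, and so does $\Pi$. Hence $c_0$ and $c_1+c_{-1}$ are $O(he^{-2\pi Y})$, and
\[
\Pi(t)=e^{-2\pi Y}\big(-8\pi B\sin2\pi t+O(h)\big)\qquad(|\im t|\le1)\;.
\]
The substitution $a=x^u(t)$ turns \Eq{area} into
\[
4\pi^2A=\int_{t_p}^{t_q}G\,(x^u)'\,dt\;,
\]
which is holomorphic in $\lambda$. The integrand is $\Pi(1+O(h^2))$, and $2\pi Y=\pi^2/h$. This proves \Eq{AB}.

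\emph{The inner difference.} Since $\xi_0^2=-4/z^2$, \Eq{Bdef} gives
\[
T_0=(\pi iB+O(1/z))\,z^2e^{-2\pi iz}\;.
\]
So the first difference of $d_0-\frac{\pi i}3Bz^3e^{-2\pi iz}$ is $O(|z|e^{-2\pi|\im z|})$. Apply to this difference the integral that defined $u_0$. The result has the same first difference and is $O(|z|^2e^{-2\pi|\im z|})$. What is left is periodic and tends to zero, so it is $O(e^{-2\pi|\im z|})$. Now \Eq{stokes} follows from $\phi^u(z)=\phi^s(z+d_0(z))$ and $(\phi^s)'=1+O(z^{-2})$.
\end{proof}

By \Eq{AB}, $B$ does not depend on $\rho$ or $\rho_1$. Since $\lambda_0$ is arbitrary, $B$ is entire, and $B(1)=0$. We define the entire function
\[
\Psi(\lambda)=\frac{B(\lambda)}{4\pi^2(1-\lambda)}\;.
\]

\subsection{The Stokes constant}\label{sec:stokes}

Hakim and Mallick \cite{HM} related Lazutkin's constant to the late terms of a formal series by Borel summation. Sign properties of such series were used in \cite{Sur94,GS}. We follow this idea. The variable $\phi$ is chosen so that all the signs agree when $0\le\lambda\le1$.

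Set $z=-i\tau$ and $i\phi=\tau-\eta(\tau)$, and write $\eta_\pm=\eta(\tau\pm i)$. Then \Eq{inner} becomes
\begin{equation}\label{eta}
\tau(2\eta-\eta_+-\eta_-)+i(\eta_+-\eta_-)=\eta^2-\eta_+\eta_-+\sum_{k\ge1}\frac{n_k}{(\tau-\eta)^{2k}}\;,
\end{equation}
where
\[
n_k=\frac{\kappa^k(1+k\lambda)}{(k+1)!}\;.
\]
Let $D(\zeta)=2-2\cos\zeta$. The Borel transform $\tau^{-n-1}\mapsto\zeta^n/n!$ takes the left side of \Eq{eta} to $(D\hat\eta)'+D'\hat\eta=(D^2\hat\eta)'/D$. We obtain the Volterra equation
\begin{equation}\label{volterra}
\hat\eta(\zeta)=\frac1{D(\zeta)^2}\int_0^\zeta D(s)N(s)\,ds\;,
\end{equation}
where, with $*$ denoting convolution on $[0,\zeta]$,
\begin{align*}
N(\zeta)={}&\int_0^\zeta\big(1-\cos(\zeta-2s)\big)\hat\eta(s)\hat\eta(\zeta-s)\,ds\\
&+\sum_{k\ge1}\sum_{m\ge0}n_k\binom{2k+m-1}{m}\frac{\zeta^{2k+m-1}}{(2k+m-1)!}*\hat\eta^{*m}\;.
\end{align*}
It determines the Taylor coefficients of $\hat\eta$ recursively, starting from $\hat\eta(0)=n_1/4$.

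\begin{lem}\label{lem:borel}
The series $\hat\eta$ converges for $|\zeta|<2\pi$, and for $\lambda\neq1$
\begin{equation}\label{Psi}
\Psi(\lambda)=\frac1{4\pi^2(1-\lambda)}\lim_{\zeta\uparrow2\pi}(2\pi-\zeta)^4\,\hat\eta(\zeta)\;.
\end{equation}
If $0\le\lambda<1$, then $\Psi(\lambda)\ge1+\kappa/6$.
\end{lem}

\begin{proof}
Let $\eta^u$ and $\eta^s$ correspond to $\phi^u$ and $\phi^s$. Outside a large disc $|\tau|\le\rho_2$, take $\eta^u$ in the lower half plane and $\eta^s$ in the upper one. The resulting function is odd and $O(1/\tau)$. By \Eq{stokes}, its jump across the positive real axis is
\[
j(\tau)=\eta^u-\eta^s=\left(\tfrac{\pi i}3B+O(1/\tau)\right)\tau^3e^{-2\pi\tau}\;.
\]
By Cauchy's formula the function equals
\[
\frac1{\pi i}\int_{\rho_2}^\infty\frac{\tau\,j(\sigma)}{\tau^2-\sigma^2}\,d\sigma
\]
plus a series in $1/\tau$ that converges for $|\tau|>\rho_2$. Away from the real axis it therefore has an asymptotic expansion $\sum\eta_k\tau^{-2k-1}$, with
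\[
\eta_k=\frac1{\pi i}\int_{\rho_2}^\infty j(\sigma)\sigma^{2k}d\sigma+O(\rho_2^{2k})
=\left(\frac B3+o(1)\right)\frac{(2k+3)!}{(2\pi)^{2k+4}}\;.
\]
This expansion solves \Eq{eta} formally, so $\hat\eta=\sum\eta_k\zeta^{2k}/(2k)!$. Convergence and \Eq{Psi} follow by comparison with
\[
\sum_{k\ge0}\frac{(2k+3)!}{(2k)!}\frac{\zeta^{2k}}{(2\pi)^{2k+4}}=\frac3{(2\pi-\zeta)^4}+\frac3{(2\pi+\zeta)^4}\;.
\]
The series for $N$ converges locally uniformly in the same disc, so \Eq{volterra} holds there.

Now let $0\le\lambda<1$, so that every $n_k$ is positive. Then $\hat\eta(0)>0$, and \Eq{volterra} rules out a first zero of $\hat\eta$ in $(0,2\pi)$. So every term of $N$ is nonnegative on this interval. In particular $N\ge n_1\zeta\ge n_1D'/2$, and \Eq{volterra} gives $\hat\eta\ge n_1/4$. Keeping the terms $(k,m)=(1,0),(2,0),(1,1)$, we get
\[
N(\zeta)\ge n_1\zeta+\left(n_2+\tfrac12n_1^2\right)\frac{\zeta^3}6\;.
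\]
Since $D^2\sim(2\pi-\zeta)^4$, we have $B=\int_0^{2\pi}DN$. Also
\[
\int_0^{2\pi}\zeta D\,d\zeta=4\pi^2\;,\qquad
\int_0^{2\pi}\frac{\zeta^3}6D\,d\zeta=4\pi^2\left(\frac{\pi^2}3-1\right)>4\pi^2\cdot\frac{16}7\;.
\]
Finally $n_1=\kappa(1-\kappa/2)\ge\kappa/2$ and $n_2\ge\kappa^2/6$. Hence
\[
\Psi\ge1-\frac\kappa2+\frac{16}7\left(\frac16+\frac18\right)\kappa=1+\frac\kappa6\;.
\]
\end{proof}

\subsection{Anti-Integrable Limit}\label{sec:anti}

The exponent $h$ is large in the anti-integrable limit $\epsilon\to\infty$, and also when $\delta\to1$. We treat the two cases together. The parameters are real again.

\begin{lem}\label{lem:large}
$Q\to1$ as $h\to\infty$, uniformly in $\lambda\in[0,1]$. Moreover, there is $\delta_1<1$ such that $Q=1+O(\epsilon)$ uniformly for $\delta_1\le\delta<1$.
\end{lem}

\begin{proof}
Let $h\to\infty$ and fix $x\in(0,\pi)$. The Suris part of $F(x)$ is nonnegative and tends to $2(\pi-x)$ as $\delta\to1$. So $\liminf\Phi(x)\ge2\pi$. Eventually $f(x)>\Phi(x)-x>\pi$, which shows that $q\to0$. Then eventually $x+f(x)\ge x+\Phi(x)-q>2\pi$, which shows that $p\to0$.

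The orbits \Eq{orbits} are stationary points of the action, so only the explicit dependence on $\epsilon$ contributes to the derivative of \Eq{area}:
\begin{equation}\label{env}
\partial_\epsilon A=1-2\sin^2\frac p2+2\sin^2\frac q2-2\sin^2\frac{g(p)}2+\cdots\;.
\end{equation}
Since $p>q>g(p)>g(q)>\cdots$, this lies between $1-2\sin^2(p/2)$ and $1$. It is therefore bounded, and it tends to $1$ as $h\to\infty$.

Now $A/\epsilon$ is the mean of $\partial_\epsilon A$ over $(0,\epsilon)$. For $\delta=0$ this uses $A\to0$ as $\epsilon\to0$, which follows from \Eq{AB}. The mean tends to $1$ if $\delta\to1$, and also if $\epsilon\to\infty$. Since $\Gamma(0)=1$, the first claim follows.

Choose $\delta_1$ so that $p\le\pi/3$ whenever $\delta\ge\delta_1$. By concavity $f'(q)\ge(\pi-p)/p\ge2$, so $g'\le\frac12$ on $[0,\pi]$. Let a dot denote $\partial_K$. Differentiating $f(g(x))=x$ gives
\[
\dot g(x)=g'(x)\big(\dot g(g(x))-\sin g(x)\big)\;,
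\]
and iterating this gives $|\dot g|\le g$. From $p+f(p)=2\pi$ we get $|\dot p|\le2p$.

Along the backward orbits of $\pi$ and $p$ we therefore have $|\dot x_{n-1}|\le\frac12|\dot x_n|+x_{n-1}$. So $\sum|\dot x_n|$ is uniformly bounded, and by \Eq{env} so is $\partial^2_\epsilon A$. Thus \Eq{LM} holds uniformly for $\delta\ge\delta_1$. In that range $\Gamma(\nu)=\Gamma(\nu_0)+O(\epsilon)$, and $\Gamma(\nu)$ is bounded below.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
The statements about the orbits are Theorem~\ref{thm:orbits}.

By \Eq{jacobi}, $\epsilon\Gamma(\nu)=8\kappa e^{-\pi^2/h}(1+O(h^2))$. So Lemma~\ref{lem:area} gives $\kappa(Q-\Psi)=O(h)$ for $|\lambda|\le2$. Both $Q$ and $\Psi$ are holomorphic in this disc, and the maximum principle gives $Q-\Psi=O(h)$ there. Since $Q(1,h)=1$, we find $\Psi(1)=1$. Then $Q-\Psi$ vanishes at $\lambda=1$, and the same argument gives $Q-\Psi=O(\kappa h)$. With Lemma~\ref{lem:borel}, this proves b) and c).

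By \Eq{middle}, b), c) and Lemma~\ref{lem:large}, $Q$ extends continuously to the compact square $[0,1]\times[0,\infty]$ and is positive everywhere on it. Hence $C^{-1}\le Q\le C$.

It remains to bound $\delta|Q-1|$. For $\epsilon\ge\delta$ the bound holds because $Q$ is bounded. For $\delta\ge\delta_1$ it is Lemma~\ref{lem:large}. In the remaining case $\epsilon<\delta<\delta_1$, so $h$ is bounded. Then b) and \Eq{middle} give $Q-1=O(\kappa)$, and $\kappa\le K/(4\delta)$.
\end{proof}

\section{Comparison with earlier formulae}\label{sec:compare}

We can now say exactly when the first order formula \Eq{LM} survives the joint limit.

\begin{cor}\label{cor}
Let $\delta,\epsilon\to0^+$.
\begin{description}
\item[a)] If $\epsilon/\delta^{3/2}\to\mu\in[0,\infty]$, then
\[
\frac A{\epsilon\,\Gamma(\nu_0)}\to\exp\frac{\pi^4\mu}8\;.
\]
In particular, $A\sim\epsilon\Gamma(\nu_0)$ if and only if $\epsilon=o(\delta^{3/2})$.
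\item[b)] Eventually $A>\epsilon\Gamma(\nu)$. Moreover, $A\sim\epsilon\Gamma(\nu)$ if and only if $\epsilon=o(\delta)$.
\end{description}
\end{cor}

\begin{proof}
The ratio in a) is $Q\,\Gamma(\nu)/\Gamma(\nu_0)$. Suppose $\mu<\infty$. Then $Q\to1$, and \Eq{hdef} gives $h\sim h_0\sim2\sqrt\delta$ and $h-h_0\sim K/(2h_0)$. Hence
\[
\frac{\pi^2}{h_0}-\frac{\pi^2}h\sim\frac{\pi^2K}{2h_0^3}\sim\frac{\pi^4\epsilon}{8\delta^{3/2}}\;,
\]
and \Eq{jacobi} gives the limit. The case $\mu=\infty$ follows because $\Gamma(\nu)$ increases with $\epsilon$ and $Q\ge C^{-1}$.

For b), Theorem~\ref{thm:main} gives $\kappa/7\le Q-1=O(\kappa)$ for small $h$. Finally, $\kappa\to0$ exactly when $\epsilon=o(\delta)$.
\end{proof}

Melnikov's formula thus fails in two stages. At $\epsilon\asymp\delta^{3/2}$ the shift of the multiplier changes the exponential. At $\epsilon\asymp\delta$ the prefactor changes as well.

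At $\lambda=0$, Theorem~\ref{thm:main} b) reduces to the leading term of Lazutkin's formula \cite{Laz,Gel}, namely $4\pi^2A\sim\frac2\pi\omega_0e^{-\pi^2/h}$. So $\Psi(0)=\omega_0/(16\pi^3)$. The published value $\omega_0\approx1118.83$ gives $\Psi(0)\approx2.255$. This number is not used in any proof.

\section{Conclusion}

The theta function found in \cite{LM} controls the lobe area of the perturbed Suris map for every positive perturbation, provided that it is evaluated at the true multiplier. The correction factor $Q$ is bounded above and below. It tends to one in the regular and anti-integrable limits, and to $\Psi(\lambda)$ in the singular limit.

Two questions remain. First, our constant $C$ comes from compactness and is not explicit. We have proved $A>\epsilon\Gamma(\nu)$ only for small $h$, and it would be interesting to know whether it always holds. Second, Lemma~\ref{lem:area} and formula \Eq{Psi} also cover $\lambda>1$, which corresponds to $\epsilon<0$, but the sign arguments do not. A change of sign of $\Psi$ there would give parameters with $\epsilon\ne0$ at which the two symmetric heteroclinic orbits have equal action.

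\begin{thebibliography}{99}
\bibitem{Sur89} Yu.~B. Suris. Integrable mappings of the standard type. {\em Funct. Anal. Appl.}, 23:74--76, 1989.

\bibitem{MMP} R.~S. MacKay, J.~D. Meiss, and I.~C. Percival. Transport in Hamiltonian systems. {\em Physica D}, 13:55--81, 1984.

\bibitem{LM} H.~E. Lomel\'\i\ and J.~D. Meiss. Heteroclinic orbits and transport in a perturbed integrable Suris map. arXiv:chao-dyn/9910010, 1999.

\bibitem{LMR} H.~E. Lomel\'\i, J.~D. Meiss, and R.~Ram\'\i rez-Ros. Canonical Melnikov theory for diffeomorphisms. arXiv:0706.2515, 2007.

\bibitem{FT} C.~Fierobe and D.~Tsodikovich. Rigidity of the Suris' potential in the Frenkel--Kontorova model. arXiv:2601.15058, 2026.

\bibitem{Laz} V.~F. Lazutkin. Splitting of separatrices for the Chirikov's standard map. VINITI, 1984. English version: mp\_arc 98-421.

\bibitem{Gel} V.~G. Gelfreich. A proof of the exponentially small transversality of the separatrices for the standard map. {\em Comm. Math. Phys.}, 201:155--216, 1999.

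\bibitem{DR} A.~Delshams and R.~Ram\'\i rez-Ros. Exponentially small splitting of separatrices for perturbed integrable standard-like maps. {\em J. Nonlinear Sci.}, 8:317--352, 1998.

\bibitem{MSS} P.~Mart\'\i n, D.~Sauzin, and T.~M. Seara. Exponentially small splitting of separatrices in the perturbed McMillan map. {\em Discrete Contin. Dyn. Syst.}, 31:301--372, 2011.

\bibitem{BM} I.~Baldom\'a and P.~Mart\'\i n. The inner equation for generalized standard maps. arXiv:1206.5623, 2012.

\bibitem{BGM} I.~Baldom\'a, D.~Gil-Rams, and P.~Mart\'\i n. Splitting of separatrices in generalized standard maps. arXiv:2611.19842, 2026.

\bibitem{HM} V.~Hakim and K.~Mallick. Exponentially small splitting of separatrices, matching in the complex plane and Borel summation. {\em Nonlinearity}, 6:57--70, 1993.

\bibitem{Sur94} Yu.~B. Suris. On the complex separatrices of some standard-like maps. {\em Nonlinearity}, 7:1225--1236, 1994.

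\bibitem{GS} V.~Gelfreich and D.~Sauzin. Borel summation and splitting of separatrices for the H\'enon map. {\em Ann. Inst. Fourier}, 51:513--567, 2001.
\end{thebibliography}
\end{document}
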